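\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim*}{Claim}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\C{{\mathcal C}}
\def\HH{{\mathcal H}}
\def\J{{\mathcal J}}
\def\LL{{\mathcal L}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\dist{\operatorname{dist}}
\def\Cov{\operatorname{Cov}}
\def\Leb{\operatorname{Leb}}
\def\hs{h_{\rm sing}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}
\title[Equilibrium states for coupled interval maps]
{Equilibrium states for coupled interval maps:\\ lattices without a Markov partition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a $\Z^d$-lattice of weakly coupled copies of a covering
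piecewise expanding interval map. We assume no Markov property, only a
condition on periodic singular orbits which holds for all mixing tent maps
and whenever the expansion exceeds $2$. We prove that the space-time action
has a unique measure of maximal entropy, and that the SRB measure is the
only invariant measure satisfying the entropy formula. Both results come
from a theorem on uniqueness and exponential mixing of equilibrium states
for H\"older potentials.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A lattice dynamical system carries an action of $\Z^d\times\N$, generated by
the spatial translations and the time evolution (here $\N=\{0,1,\dots\}$).
We call a probability measure $\mu$ \emph{invariant} if the whole action
preserves it, and we write $h(\mu)$ for its entropy per site and unit time.
The \emph{pressure} of a potential $\phi$ is
\[
P(\phi):=\sup\Big\{h(\mu)+\int\phi\,d\mu:\ \mu\text{ is invariant}\Big\},
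\]
and a measure attaining the supremum is an \emph{equilibrium state}. Since
space-time has dimension at least two, several equilibrium states may
coexist. Following Bunimovich and Sinai \cite{BuS}, one expects that this
does not happen when chaotic maps are coupled weakly.

Our local dynamics is a \emph{piecewise expanding} map $f$ of $I=[0,1]$.
This means that a finite set $\C=\{0=c_0<\dots<c_q=1\}$ cuts $I$ into closed
intervals $I_a$, $a\in\A:=\{1,\dots,q\}$, and that inside $I_a$ the map $f$
coincides with a $C^2$ map $f_a:I_a\to I$ with
$1<\lambda\le|Df_a|\le\Lambda$. At each point of $\C$ we use one of the
adjacent branches. Let $\Omega:=I^{\Z^d}$. A \emph{coupling of range $r_0$
and strength $\eps$} is a map $\Phi:\Omega\to\Omega$ of the form
\[
\Phi(x)_i=x_i+A\big((x_{i+j})_{|j|\le r_0}\big),\qquad\|A\|_{C^2}\le\eps,
\]
where $|j|$ is the $\ell^1$ norm. The \emph{coupled map lattice} is
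$T(x):=\Phi((f(x_i))_i)$. The standard example is a tent map with the
diffusive coupling
$\Phi(x)_i=x_i+\frac{\eps}{2d}\sum_{|j-i|=1}(x_j-x_i)$, whose strength is
$O(\eps)$.

For smooth expanding circle maps and for hyperbolic sets, structural
stability provides a symbolic model which does not depend on the coupling.
Bricmont and Kupiainen \cite{BK} and Jiang and Pesin \cite{JP} proved
uniqueness theorems in that setting, and Jiang \cite{J} identified the SRB
measure as the unique equilibrium state of the geometric potential. For
interval maps there is no such model. The coupling moves the singular values
by amounts which depend on the neighbouring sites, and so it changes the set
of allowed itineraries, in general even when $f$ is Markov. Bricmont and
Kupiainen singled out this case in the introduction of \cite{BK}: they noted
that coupled interval maps without useful Markov partitions still have a
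thermodynamic formalism, but that they could not control its thermodynamic
limit.

Later work on these lattices has mainly used transfer operators on measures
of bounded variation, introduced by Keller and K\"unzle \cite{KK}. In this
way Keller and Liverani \cite{KL} proved, for $\lambda>2$, that there is a
unique invariant measure of bounded variation. It is exponentially mixing
and describes the orbit of Lebesgue almost every point; see also \cite{BGK}.
This method concerns measures with absolutely continuous marginals, so it
does not show uniqueness in a variational problem over all invariant
measures. Nor does it reach the measure of maximal entropy, which is usually
singular already for $f$. For a fixed finite number of sites there is the
theory of Buzzi and Sarig \cite{BS}, but it gives no estimates uniform in
the size of the lattice. Coutinho and Fernandez \cite{CF} obtained extensive
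bounds on the topological entropy of some piecewise affine chains.

In this paper we control the thermodynamic limit at weak coupling. As far as
we know, uniqueness of the measure of maximal entropy was open even for
diffusively coupled tent maps.

Let $\Sigma_0$ be the set of $\zeta\in\A^\N$ for which there are points
$z_t\in I_{\zeta_t}$ with $z_{t+1}=f_{\zeta_t}(z_t)$, and put
$\xi(\zeta):=z_0$. Let $\hs\ge0$ be the supremum of the entropies of the
ergodic measures on $\Sigma_0$ which charge $\{\xi\in\C\}$. We say that $f$
is \emph{covering} if every nondegenerate interval has an iterate containing
all but finitely many points of $I$. Let $\HH$ be the class of covering
piecewise expanding maps with
\begin{equation}\label{eq:sing}
\hs<\log\lambda .
\end{equation}

\begin{theorem}\label{thm:mme}
Let $f\in\HH$ and $d,r_0\ge1$. There is $\eps_0>0$ such that, for every
coupling of range $r_0$ and strength at most $\eps_0$:
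\begin{itemize}
\item exactly one invariant measure $\mu$ on $\Omega$ maximises $h$;
\item $\mu\{x:x_0\in\C\}=0$;
\item if $g_1,g_2$ are H\"older for the metric $\sup_i2^{-|i|}|x_i-y_i|$,
then $\Cov_\mu(g_1,g_2\circ\sigma^i\circ T^t)$ decays exponentially in
$|i|+t$, where $\sigma^i$ is translation by $i$.
\end{itemize}
\end{theorem}

Condition \eqref{eq:sing} is easy to check. For an ergodic measure charging
$\{\xi\in\C\}$, the points $z_t$ lie on finitely many orbit segments joining
points of $\C$. Moreover $z_t$ determines $\zeta_t$ unless
$z_t\in\C\cap(0,1)$, when there are two choices. So the entropy is at most
$\log2$ times the frequency of visits to $\C\cap(0,1)$. Thus \eqref{eq:sing}
holds if $\lambda>2$, and also if no point of $\C\cap(0,1)$ returns to
itself under any choice of branches. It also holds for the tent map of any
slope in $(\sqrt2,2]$, restricted to its core, because there a periodic
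turning point has period at least $3$. These tent maps are covering, so they
all belong to $\HH$.

Our second result concerns the logarithmic Jacobian per site,
\[
\J(x):=\log|Df(x_0)|+\big(\log D\Phi((f(x_i))_i)\big)_{00},
\]
where the logarithm of the matrix is defined by its power series. Let $\Leb$
be the product Lebesgue measure on $\Omega$.

\begin{theorem}\label{thm:srb}
Let $f\in\HH$ and $d,r_0\ge1$. For all couplings of range $r_0$ and
sufficiently small strength, every invariant measure satisfies
$h(\mu)\le\int\J\,d\mu$, with equality for exactly one measure. This measure
has the last two properties in Theorem~\ref{thm:mme}, and it is the weak
limit of $\frac1k\sum_{t<k}T^t_*\Leb$.
\end{theorem}

By the last assertion, this is the SRB measure of Keller and Liverani
whenever their theorem applies.

{\bf General potentials.} Both theorems are deduced from a symbolic
statement. Let $\Sigma$ be the set of arrays $\omega\in\A^{\Z^d\times\N}$
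for which there are points $x_{i,t}\in I_{\omega_{i,t}}$ with
$x_{\cdot,t+1}=\Phi((f_{\omega_{i,t}}(x_{i,t}))_i)$. This is a compact
shift-invariant set. A function $\phi$ on $\A^{\Z^d\times\N}$ is
\emph{$(H,\gamma)$-H\"older} if
$|\phi(\omega)-\phi(\omega')|\le He^{-\gamma r}$ whenever $r\ge0$ and
$\omega,\omega'$ agree on $\{|i|+t<r\}$. A function on $\A^\N$ is regarded
as a function of the column $i=0$.

\begin{theorem}\label{thm:gen}
Let $f$ be piecewise expanding and let $\phi_0:\A^\N\to\R$ be
$(H,\gamma)$-H\"older. Assume that
\begin{itemize}
\item[(U)] $\phi_0$ has a unique equilibrium state $\mu_0$ on $\Sigma_0$;
this measure has positive entropy, its natural extension is a $K$-system,
and $\mu_0\{\xi\in\C\}=0$.
\end{itemize}
Given $d$ and $r_0$, there is $\eps_0>0$ with the following property. If the
coupling has strength at most $\eps_0$, and $\phi$ is $(H,\gamma)$-H\"older
with $\sup|\phi-\phi_0|\le\eps_0$, then $\phi$ has a unique equilibrium
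state on $\Sigma$. It gives no mass to $\{x_{0,0}\in\C\}$, and its
space-time correlations decay exponentially for H\"older observables.
\end{theorem}

The difficulty is that $\Sigma$ is defined by hard constraints of unbounded
range. When $x_{i,t}$ is very close to $\C$, changing one distant symbol can
make the whole array inadmissible. We show that a constraint which reaches
to distance $\rho$ costs an amount of free energy proportional to $\rho$,
and that these costs add up when many such constraints occur together.

Section~\ref{sec:prel} sets up the coding and recalls some facts about a
single site. In Section~\ref{sec:gates} we find times at which an itinerary
can be cut and continued differently. Section~\ref{sec:key} introduces a
periodic approximation of the lattice and proves the main estimate,
Proposition~\ref{prop:key}. Theorems~\ref{thm:gen} and \ref{thm:mme} are
proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:srb} in
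Section~\ref{sec:srb}. Section~\ref{sec:hyp} comments on the assumptions.
The appendix proves the geometric lemma used in Section~\ref{sec:key}.

\section{Preliminaries}\label{sec:prel}

\subsection{The Coding}

Fix $\theta\in(1/\lambda,1)$. Extend each $f_a$ to a $C^1$ diffeomorphism of
$\R$ which is affine outside $I_a$, so that $Df_a$ is Lipschitz. Extend $A$
to all real arguments, with $C^2$ norm $O(\eps)$. For small $\eps$, the map
$\Phi$ is then a diffeomorphism of $\ell^\infty(\Z^d)$. Expanding
$D\Phi^{-1}$ in a Neumann series, and replacing $\eps$ by a fixed small
power of itself, we get
\begin{equation}\label{eq:kernel}
\begin{gathered}
|\Phi^{-1}(x)_i-x_i|\le\eps,\qquad
|\partial_j\Phi^{-1}(x)_i-\delta_{ij}|\le\eps^{1+|i-j|},\\
|\partial_j\partial_k\Phi^{-1}(x)_i|\le\eps^{|i-j|+|i-k|}.
\end{gathered}
\end{equation}
The same bounds hold on the finite lattice $(\Z/n\Z)^d$ with its graph
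distance. Write $K(i,j):=\delta_{ij}+\eps^{1+|i-j|}$.

Choose a compact interval $Y\supset I$ so large that every $f_a^{-1}$ maps
the $1$-neighbourhood of $Y$ into $Y$, at distance at least $1$ from
$\partial Y$. For a word $w=w_0\dots w_{k-1}$ put
$f_w:=f_{w_{k-1}}\circ\dots\circ f_{w_0}$ and $Y(w):=f_w^{-1}(Y)$. The
intervals $Y(\zeta_{[0,k)})$ shrink to a point $\xi(\zeta)$, and this
extends $\xi$ to all of $\A^\N$. By the choice of $Y$,
\begin{equation}\label{eq:near}
|z-\xi(\zeta)|\le\Lambda^{-k}\quad\Longrightarrow\quad z\in Y(\zeta_{[0,k)}).
\end{equation}

Given any array $\omega$, let
$\Psi_t(x)_i:=f_{\omega_{i,t}}^{-1}(\Phi^{-1}(x)_i)$. These maps are
contractions of $Y^{\Z^d}$ in the supremum norm, so the equations
$X_{\cdot,t}=\Psi_t(X_{\cdot,t+1})$ have a unique solution $X(\omega)$ with
values in $Y$. We have $\omega\in\Sigma$ if and only if
$X_v(\omega)\in I_{\omega_v}$ at every space-time site $v=(i,t)$. Put
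$\xi_v(\omega):=\xi((\omega_{i,t+s})_{s\ge0})$.

\begin{lemma}\label{lem:local}
For small $\eps$ we have $|X_v-\xi_v|\le C\eps$. If $\omega$ and
$\tilde\omega$ differ only on a set $D$, then
\[
|X_{i,t}(\omega)-X_{i,t}(\tilde\omega)|\le
|Y|\sup\{\theta^{s-t}\eps^{|i-j|/2}:(j,s)\in D,\ s\ge t\}.
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:kernel} by summing a geometric
series. Call the two sides of the second one $\Delta(i,t)$ and $B(i,t)$. On
$D$ we have $B=|Y|$. Off $D$ we have
$\Delta(i,t)\le\lambda^{-1}\sum_jK(i,j)\Delta(j,t+1)$. Also
$B(j,t+1)\le\theta^{-1}\eps^{-|i-j|/2}B(i,t)$, and
$\lambda^{-1}\sum_jK(i,j)\eps^{-|i-j|/2}\le\theta$ for small $\eps$.
Backward induction from a time $t'$ gives
$\Delta(i,t)\le B(i,t)+|Y|\theta^{t'-t}$. Let $t'\to\infty$.
\end{proof}

\subsection{Words and Weights}

Until the end of the proof of Theorem~\ref{thm:gen} we assume (U).
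Subtracting a constant from $\phi_0$ and $\phi$, we may suppose that
$\phi_0$ has pressure $0$ on $\Sigma_0$. We use the same letter for an
invariant measure and its natural extension.

Let $\LL_k$ be the set of words of length $k$ occurring in $\Sigma_0$; we
call them \emph{admissible}. A \emph{continuation} of a word is any sequence
in $\A^\N$ beginning with it. The \emph{weight} $Z(w)$ of a word of length
$k$ is the supremum of $\exp\sum_{t<k}\phi_0(\sigma^t\zeta)$ over its
continuations $\zeta$. For a set of words, $Z(\W):=\sum_{w\in\W}Z(w)$. Then
$Z(ww')\le Z(w)Z(w')$, and for every $\eta>0$,
\begin{equation}\label{eq:total}
1\le Z(\LL_k)\le C_\eta e^{\eta k}.
\end{equation}
A sequence of sets $\W_k\subset\LL_k$ is \emph{rare} if $Z(\W_k)$ tends to
$0$ exponentially. The same term applies to pairs of words, weighted by
$Z(w)Z(w')$. We use two standard facts.
\begin{itemize}
\item[(R1)] Let $g$ be continuous on $\A^\N$ and $\eta>0$. The words of
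$\LL_k$ having a continuation with
$|\frac1k\sum_{t<k}g(\sigma^t\zeta)-\int g\,d\mu_0|>\eta$ are rare. The same
is true for pairs of words and $\mu_0\times\mu_0$.
\item[(R2)] If $\liminf\mu_0(\W_k)>0$, then $Z(\W_k)\ge e^{-o(k)}$.
\end{itemize}
Fact (R2) follows from the ergodic and Shannon--McMillan--Breiman theorems.
Fact (R1) is the large deviation upper bound for a unique equilibrium state
\cite{Kif}. If it failed, the proof of the variational principle in
\cite{Mis} would produce an equilibrium state with a different integral of
$g$.

For pairs we need to know that $\mu_0\times\mu_0$ is the only equilibrium
state of $\phi_0(\zeta)+\phi_0(\zeta')$, which is Berg's argument
\cite{Berg}. An equilibrium state is a self-joining of $\mu_0$ with entropy
$2h(\mu_0)$. By Pinsker's formula, $\zeta_{[-k,k]}$ is then conditionally
independent of $\zeta'$ given $\zeta_{(-\infty,-k)}$. As $k\to\infty$, the
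$K$-property shows that $\zeta$ and $\zeta'$ are independent.

\section{Finding Gates}\label{sec:gates}

The shift $\Sigma_0$ need not have any word after which the past can be
forgotten. We use instead times before which the orbit has approached $\C$
only slowly, much as with the hyperbolic times of Alves \cite{Al}. Their
abundance comes from a weighted form of the count of cylinders which stay
high in the Hofbauer tower; compare \cite{Hof,Kel} and the uniform estimate
in the appendix of \cite{BT}.

\begin{lemma}\label{lem:point}
There is $c_*>0$ such that $Z(\{w\in\LL_k:z\in Y(w)\})\le e^{-c_*k}$ for all
large $k$ and all $z\in\R$.
\end{lemma}

\begin{proof}
Take $\eta>0$ with $\eta(1+\log q)<h(\mu_0)$, and $\delta>0$ with
$\mu_0\{\dist(\xi,\C)\le3\delta\}<\eta/2$. If $z\in Y(w)$, then
$z_t:=f_{w_{[0,t)}}(z)$ lies in $Y(w_{[t,k)})$. This interval meets
$I_{w_t}$, contains $\xi(\sigma^t\zeta)$ for every continuation $\zeta$, and
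has length less than $\delta$ when $t\le k-k_0$, for some fixed $k_0$. So
$z_t$ determines $w_t$, unless $\dist(z_t,\C)\le\delta$ or $t>k-k_0$.

By (R1), outside a rare set which does not depend on $z$, there are at most
$\eta k$ such exceptional times and $Z(w)\le e^{(\eta-h(\mu_0))k}$. The list
of symbols at the exceptional times determines $w$. Hence at most
$q^{\eta k}$ words remain, and the lemma follows.
\end{proof}

Given $\delta_0>0$ and a word $u$ of length $M$, we call a word $w$ of
length $s+M$ \emph{safe} if it ends with $u$ and
\[
Y(w_{[t,s+M)})\subset I_{w_t},\qquad
\dist\big(Y(w_{[t,s+M)}),\C\big)\ge\delta_0\theta^{s-t}
\qquad\text{for }0\le t<s .
\]
A \emph{gate} of a word $w$ of length $k$ is a time $s\in[k/2,k-M]$ such
that $w_{[0,s+M)}$ is safe. A \emph{filler} is a word $w$ beginning with $u$
such that $wu$ is safe.

\begin{lemma}\label{lem:gates}
There is $\delta_0>0$ such that, for every large $M$, some word $u$ of
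length $M$ has the following properties.
\begin{itemize}
\item[(a)] The fillers of length $k$ have total weight at least $e^{-o(k)}$.
\item[(b)] The pairs in $\LL_k\times\LL_k$ without a common gate are rare.
In particular the words without a gate are rare.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d_t:=\dist(\xi(\sigma^t\zeta),\C)$. Call a time $s$ \emph{$L$-bound}
if $d_t\le\theta^{s-t}$ for some $0\le t\le s-L$.

\begin{claim*}
For every $\eta>0$ there is $L$ such that the words of $\LL_k$ having a
continuation with at least $\eta k$ $L$-bound times $s<k$ are rare.
\end{claim*}

The bound times are covered by the corresponding intervals $(t,s]$. Choose a
disjoint subfamily of total length at least $\eta k/3$; it has at most $k/L$
members. Put $a:=|\log\theta|/\log\Lambda<1$. For each member,
\eqref{eq:near} shows that $Y(w_{[t,t+l)})$ meets $\C$, where
$l=\lfloor a(s-t)\rfloor$. Apply Lemma~\ref{lem:point} to these subwords and
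\eqref{eq:total} to the gaps between them. For large $L$, the words with a
given subfamily have weight at most
\[
((q+1)C_{\eta'})^{k/L+1}\exp(\eta'k-c_*a\eta k/4).
\]
The exponential growth rate of the number of subfamilies tends to $0$ as
$L\to\infty$. Taking $\eta'=c_*a\eta/10$ and then $L$ large proves the
claim.

Use the claim with $\eta=1/2$. By (R2) and the ergodic theorem, the event
that $d_{-j}>\theta^j$ for all $j\ge L$ has positive $\mu_0$-measure. Almost
surely every $d_t$ is positive. Hence, for some $\delta_0\in(0,1/2)$, the
event $G:=\{d_{-j}\ge2\delta_0\theta^j\text{ for all }j\ge1\}$ has positive
measure. Let $M$ satisfy $|Y|\theta^M\le\delta_0$, and choose $u$ so that
$G_*:=G\cap\{\zeta_{[0,M)}=u\}$ has measure $\pi_*>0$. The interval
$Y(\zeta_{[-j,M)})$ has length at most $\delta_0\theta^j$, so on $G_*$ all
the words $\zeta_{[-j,M)}$ are safe.

By mixing, the measure of $\{\zeta_{[0,M)}=u\}\cap\sigma^{-k}G_*$ stays away
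from $0$ for large $k$. Thus (R2) gives (a).

For (b), take $L$ from the claim with $\eta=\pi_*^2/10$, and continue both
words within $\Sigma_0$. Apply (R1) to the second halves of the words.
Outside a rare set of pairs, there are at least $\pi_*^2k/3$ times
$s\in[k/2,k-M]$ at which both $w_{[s-L,s+M)}$ and $w'_{[s-L,s+M)}$ are safe.
Outside another rare set, one of these times is $L$-bound for neither word.
For $t\le s-L$, the interval $Y(w_{[t,s+M)})$ then meets $I_{w_t}$ and has
distance at least $(1-\delta_0)\theta^{s-t}$ from $\C$, and likewise for
$w'$. So $s$ is a common gate.
\end{proof}

\section{A Key Estimate for Periodic Lattices}\label{sec:key}

The parameters are chosen in the following order. First comes $M$, whose
value is specified in the proof of Proposition~\ref{prop:cov}. Next comes a
large even integer $N$. Finally $\eps$ is small in terms of $N$; in
particular $\eps^{1/2}\le\theta^N$. We assume \eqref{eq:kernel}, and that
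$\phi$ is $(H,\gamma)$-H\"older with $\sup|\phi-\phi_0|\le\eps$. Constants
$c,C>0$ do not depend on $N$ or $\eps$. All estimates are uniform in two
further parameters $n\ge10$ and $\kappa\in(0,\eps]$.

Let $\T:=(\Z/n\Z)^d\times(\Z/nN\Z)$, and regard elements of $\A^\T$ as
periodic arrays. A site $v$ is \emph{violated} if
$\dist(X_v,I_{\omega_v})>\kappa$. Put
\[
e_v(\omega):=\exp\big(\phi(\sigma^v\omega)-\kappa^{-1}1_{\{v\text{ is violated}\}}\big),
\qquad \PP(\omega):=\frac1{\mathcal Z}\prod_{v\in\T}e_v(\omega),
\]
where $\mathcal Z$ makes $\PP$ a probability. Let $m_v$ be the distance from
$X_v$ to $\C_\kappa:=\{z\pm\kappa:z\in\C\}$. A change of the array which
keeps $\omega_v$ and moves $X_v$ by less than $m_v$ does not affect whether
$v$ is violated. For $v=(i,t)$, let $V_r(v)$ be the projection to $\T$ of
\[
\{(j,s):s\ge t,\ s-t+N|i-j|<r\}.
\]
By Lemma~\ref{lem:local},
\begin{equation}\label{eq:cone}
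\text{changes outside $V_r(v)$ move $X_v$ by at most $|Y|\theta^r$.}
\end{equation}

A \emph{block} is a set $b=\{i\}\times[\ell N,(\ell+1)N)$. We identify it
with the vertex $(i,\ell)$ of the graph $(\Z/n\Z)^{d+1}$, and call $\ell$
its \emph{layer}. Distances, closed balls $B(b,\rho)$ and connectedness of
sets of blocks refer to this graph. Changes in blocks at distance at least
$k$ from $b$ move $X_v$, $v\in b$, by at most $|Y|\theta^{N(k-1)}$. Recall
that at most $C^k$ connected sets of size at most $k$ contain a given block.

Put $m(b):=\min_{v\in b}m_v$. The block $b$ is \emph{good} if its word is
admissible and has a gate, and $m(b)>\theta^{N/8}$. In this case we set
$\rho(b):=0$. Otherwise $b$ is \emph{bad}. Let $\rho_{\max}$ be the largest
power of $2$ not exceeding $(d+1)n$. For a bad block, $\rho(b)$ is the
largest $\rho\in\{1,2,4,\dots,\rho_{\max}\}$ with
$m(b)\le\theta^{N\rho/8}$, or $1$ if there is none. Thus
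\begin{equation}\label{eq:margin}
m(b)>\theta^{N\rho(b)/4}\qquad\text{if }1\le\rho(b)<\rho_{\max}.
\end{equation}

We will compare $\PP$ with the measure $\QQ$ under which the words in the
blocks are independent with law $p$. Here $p(w)$ is proportional to $Z(w)$
for admissible $w$, and to $e^{-1/\kappa}Z(w)$ otherwise. By
\eqref{eq:total}, the normalising sum lies between $1$ and $e^{o(N)}$. So a
rare set, and also the set of inadmissible words, has $p$-measure at most
$e^{-cN}$. Lemma~\ref{lem:point} and \eqref{eq:total} give the following.
For $a>0$ there is $c>0$ such that, whenever $k\ge aN$, $t+k\le N$ and $z$
is any real function of $w_{[0,t)}$,
\begin{equation}\label{eq:predict}
p\{w:z(w_{[0,t)})\in Y(w_{[t,t+k)})\}\le e^{-cN}.
\end{equation}

An event $E\subset\A^\T$ is \emph{$(c,\rho)$-thin at $b$} if it is covered
by events $E_\alpha$ such that
\begin{itemize}
\item $E_\alpha$ depends only on the symbols in $B(b,2\rho)$;
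\item each $\alpha$ comes with a connected set $\Gamma_\alpha\ni b$ of at
most $2\rho$ blocks;
\item $\sum_\alpha\pi_\alpha\le e^{-cN\rho}$, where $\pi_\alpha$ is the
maximum of $\QQ(E_\alpha\mid\text{symbols outside }\Gamma_\alpha)$.
\end{itemize}
The next lemma contains the geometry of the problem, and is proved in the
appendix.

\begin{lemma}\label{lem:thin}
There is $c>0$ such that $\{\rho(b)\ge\rho\}$ is $(c,\rho)$-thin at $b$, for
every block $b$ and every $\rho\in\{1,2,4,\dots,\rho_{\max}\}$.
\end{lemma}

A set $S$ of blocks is \emph{sealed} for $\omega$ if every bad block
$b\notin S$ has $\dist(b,S)>4\rho(b)$. On sealed sets, $\PP$ and $\QQ$ can
be compared.

\begin{lemma}\label{lem:surgery}
If $S\ne\emptyset$ is sealed for every element of an event $F$, then
\[
\PP(F)\le e^{o(N)|S|}\max\QQ(F\mid\text{symbols outside }S).
\]
\end{lemma}

\begin{proof}
Let $\omega\in F$. In each column, split $S$ into maximal runs of
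consecutive blocks. If a run is not the whole column, then the blocks just
before and just after it are good. In this case erase the symbols on
$[s^-,s^+)$, where $s^-$ and $s^+$ are the first gates of these two blocks.
If the run is the whole column, erase the column. The erased intervals are
disjoint and have length at least $N$. Cut them, by a fixed rule, into at
most $3|S|$ pieces with lengths in $[N,2N)$. Write an arbitrary filler on
each piece, and call the result $\tilde\omega$. Each piece is followed by
$u$ in $\tilde\omega$, and the copies of $u$ at the gates $s^\pm$ are
unchanged.

We claim that the violated sites of $\tilde\omega$ are unerased violated
sites of $\omega$. Suppose first that $v$ is erased, or precedes a gate
$s^-$ within the block of that gate. By safety, $\xi_v(\tilde\omega)$ lies
in $I_{\tilde\omega_v}$ at distance at least $\delta_0\theta^{2N}$ from
$\C$. So $v$ is not violated, by Lemma~\ref{lem:local}. If $v$ is any other
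site of a good block, then the arrays agree on $V_{N/2}(v)$, because gates
lie in second halves of blocks. Hence $X_v$ moves by at most
$|Y|\theta^{N/2}<m_v$. Finally let $v$ lie in a bad block $b\notin S$. As
$S$ is sealed, $\rho(b)<\rho_{\max}$ and all changes are at distance at
least $4\rho(b)$ from $b$. By \eqref{eq:margin}, $X_v$ again moves by less
than $m_v$. This proves the claim.

By compactness, for small $\eps$ every block with an inadmissible word
contains a violated site. Changing one symbol alters
$\sum_v(\phi-\phi_0)\circ\sigma^v$ by at most
$\sum_{v\in\Z^d\times\N}\min\{2\eps,2He^{-\gamma|v|}\}\le\sqrt\eps$. Call
the erased parts of the blocks outside $S$ \emph{stubs}; they carry
admissible words. Bounded distortion of the Birkhoff sums of $\phi_0$ now
gives
\[
\PP(\omega)\prod Z(\text{fillers})\le
e^{o(N)|S|}\,\PP(\tilde\omega)\prod Z(\text{stubs})\prod_{b\in S}p(\omega|_b).
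\]
Fix the gates $s^\pm$ and the unerased symbols, and sum over the fillers and
over the corresponding $\omega\in F$. By Lemma~\ref{lem:gates}(a) and
\eqref{eq:total},
\[
\sum\PP(\omega)\le
e^{o(N)|S|}\max\QQ(F\mid\text{symbols outside }S)\sum\PP(\tilde\omega).
\]
Different unerased symbols give different arrays $\tilde\omega$, and there
are at most $N^{2|S|}$ choices for the gates. Summing over both completes
the proof.
\end{proof}

We can now prove an estimate of Peierls type. Sealing a set may add blocks
which are far away, and the cost of listing their positions is not bounded
by their number. We pay for this list with Lemma~\ref{lem:thin}, applied at
one well chosen scale. This enlarges the set again, so the procedure has to
be repeated.

\begin{proposition}\label{prop:key}
For every $c>0$ there is $c'>0$ such that the following holds for large $N$.
If $E_i$ is $(c,\rho_i)$-thin at $b_i$ and the balls $B(b_i,2\rho_i)$ are
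disjoint, then
\[
\PP\Big(\bigcap_iE_i\Big)\le\exp\Big(-c'N\sum_i\rho_i\Big).
\]
\end{proposition}

\begin{proof}
Decrease $c$ so that it also works in Lemma~\ref{lem:thin}. Given
$\omega\in\bigcap E_i$, we run the following procedure, making all choices
by fixed rules. For each $i$ choose an index $\alpha$ with
$\omega\in E_\alpha$ from the cover of $E_i$. Let $S_0$ be the union of the
sets $\Gamma_\alpha$, and put $R_0:=\sum\rho_i$. We call $(b_i)$ the family
of stage $0$.

Suppose that $S_j$ and $R_j$ are defined. Add bad blocks $b$ to $S_j$ one at
a time, each within distance $4\rho(b)$ of the current set, until the set is
sealed. Let $B_j$ be the set of added blocks. For $\rho=1,2,4,\dots$, let
$n_\rho$ be the largest size of a subset of $\{b\in B_j:\rho(b)\ge\rho\}$
with mutual distances greater than $4\rho$. Put
\[
R_{j+1}:=\max_\rho\rho\,n_\rho .
\]
If $R_{j+1}\le2R_j$, stop. Otherwise take a value $\rho$ and a subset
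attaining the maximum; this is the family of stage $j+1$. Its balls
$B(b,2\rho)$ are disjoint. For each member $b$, choose an index $\alpha$
with $\omega\in E_\alpha$ from the cover of $\{\rho(b)\ge\rho\}$. Let
$S_{j+1}$ be the union of $S_j$, $B_j$ and these sets $\Gamma_\alpha$.

The procedure stops at some stage $k$. Put $R:=R_k\ge R_0$ and
$S:=S_k\cup B_k$. We have $|B_j|\le Cn_1\le CR_{j+1}$, and the numbers $R_j$
at least double up to stage $k$. Therefore $|S_j|\le CR_j$,
$\sum_{j\le k+1}R_j\le4R$ and $|S|\le CR$.

\begin{claim*}
Given $S_j$ and $R_{j+1}$, there are at most $e^{C(|S_j|+R_{j+1})}$
possibilities for $B_j$.
\end{claim*}

Join each added block $b$ to a nearest block of the set to which it was
added, and let $z_b\in\Z^{d+1}\setminus\{0\}$ be the displacement. For
$\rho=1,2,4,\dots$, the blocks with $4\rho<|z_b|\le8\rho$ have
$\rho(b)\ge\rho$ and mutual distances greater than $4\rho$. So there are at
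most $R_{j+1}/\rho$ of them, and
\[
\sum_{b\in B_j}\log|z_b|\le|B_j|\log4+
\sum_{\rho=1,2,4,\dots}\frac{R_{j+1}}\rho\log(8\rho)\le CR_{j+1}.
\]
The joins form a forest rooted in $S_j$. Given $|B_j|$, it has at most
$4^{|S_j|+|B_j|}$ possible shapes. The number of lists of displacements is
at most $e^{(d+2)CR_{j+1}}(\sum_{z\ne0}|z|^{-d-2})^{|B_j|}$. This proves the
claim.

The \emph{record} of $\omega$ consists of the numbers $R_j$, the sets $S_j$
and $B_j$, the families, and the indices $\alpha$ chosen at the last stage
$k$. Let $F$ be the set of arrays with a given record. Then $S$ is sealed on
$F$, and $F$ lies in the intersection of the events $E_\alpha$ of stage $k$.
These events depend on disjoint balls, and $\Gamma_\alpha\subset S$. So
Lemma~\ref{lem:surgery} gives
\[
\PP(F)\le e^{o(N)R}\prod_{\text{stage }k}\pi_\alpha .
\]
Fix $R$. There are at most $2^{4R}$ sequences $(R_j)$. By the claim and the
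bound on connected sets, all other entries of the record, apart from the
last indices $\alpha$, can be chosen in at most $e^{CR}$ ways. The sum of
$\prod\pi_\alpha$ over the last indices is at most $e^{-cNR}$. Hence
$\PP(\bigcap E_i)\le\sum_{R\ge R_0}e^{(C+o(N)-cN)R}$, as required.
\end{proof}

Applying this to one event $\{\rho(b)\ge\rho\}$, we find $c>0$ such that
\begin{equation}\label{eq:holder}
\PP(m_v\le\delta)\le\delta^c\qquad
\text{for }0<\delta\le\theta^{N/8}\text{ and }n\ge n(\delta).
\end{equation}

\section{Proofs of Theorems~\ref{thm:gen} and \ref{thm:mme}}\label{sec:proofs}

We estimate covariances by taking two independent copies of the system and
exchanging them on clusters. This is the symmetry behind van den Berg's
disagreement percolation \cite{vdB} and Sheffield's cluster swapping
\cite{Sh}. Bricmont and Kupiainen \cite{BK} combined it, as we do, with an
expansion of the interaction into nonnegative terms. Here
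Proposition~\ref{prop:key} replaces their assumption that the interaction is
small in norm.

\begin{proposition}\label{prop:cov}
For suitable $M$, $N$ and $\eps$ there are $C',\gamma'>0$, independent of
$n$, $\kappa$ and $\phi$, such that if $g_1,g_2$ depend only on the symbols
in $A_1,A_2\subset\T$ respectively, then
\[
|\Cov_\PP(g_1,g_2)|\le C'\|g_1\|_\infty\|g_2\|_\infty
\sum_{v_1\in A_1,\,v_2\in A_2}e^{-\gamma'\dist(v_1,v_2)} .
\]
\end{proposition}

\begin{proof}
{\bf Step 1: clusters.} Let $(\omega,\omega')$ have law $\PP\times\PP$, and
put $W_v:=e_v(\omega)e_v(\omega')$. A \emph{swap} on a set of sites
exchanges the two arrays on that set. For $r\ge0$, let $W_v^r$ be the
minimum of $W_v$ over all swaps on subsets of $\T\setminus V_r(v)$, and put
$W_v^{-1}:=0$. These numbers increase with $r$ and eventually equal $W_v$.
Given the pair, choose independent integers $r_v\ge0$ with
$\operatorname{Prob}(r_v\le r)=W_v^r/W_v$. The joint law of the pair and the
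radii is proportional to $\prod_v(W_v^{r_v}-W_v^{r_v-1})$.

Let $D$ be the set of sites at which $\omega$ and $\omega'$ differ. Join two
points of $D$ by an edge \emph{coming from $v$} if both lie in
$V_{r_v}(v)$. A union of components of this graph contains either none or
all of $D\cap V_{r_v}(v)$. So the swap on it is a swap outside
$V_{r_v}(v)$, possibly composed with the exchange of the whole arrays. It
therefore preserves $W_v^r$ for $r\le r_v$. Hence it preserves the joint
law, as well as the graph. Now
\[
2\Cov_\PP(g_1,g_2)=
\mathbb E\big[(g_1(\omega)-g_1(\omega'))(g_2(\omega)-g_2(\omega'))\big].
\]
If no component meets both $A_1$ and $A_2$, then swapping the components
which meet $A_1$ reverses the sign of the integrand. So it suffices to show
that two distant sites are exponentially unlikely to be connected.

{\bf Step 2: the radius of a block.} Let $\rho^*(b)$ be the larger of the
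values of $\rho(b)$ for $\omega$ and $\omega'$, except that we put
$\rho^*(b):=1$ if both values are $0$ and the two words have no common gate.
Call $b$ \emph{quiet} if
\begin{itemize}
\item $\rho^*(b)=0$ and $r_v\le N/2$ for all $v\in b$;
\item $t+r_v\le s+M$ for all $v=(i,t)\in b$ with $t<s$, where $s$ is the
time of the first common gate in $b$.
\end{itemize}
If $b$ is not quiet, let $R(b)$ be the least integer
$R\ge\max\{1,\rho^*(b)\}$ such that $r_v\le2NR$ for all $v\in b$. The edges
coming from sites of $b$ then lie in $B(b,2R(b))$.

Suppose that no swap outside $V_r(v)$ affects whether $v$ is violated, in
either array. Estimating the oscillations of $\phi_0$ and $\phi-\phi_0$
separately, we get
\begin{equation}\label{eq:tail}
\operatorname{Prob}(r_v>r\mid\omega,\omega')\le
2He^{-\gamma r}+4\sqrt{\eps H}\,e^{-\gamma r/(2N)} .
\end{equation}
By \eqref{eq:cone} and \eqref{eq:margin}, this applies to $v\in b$ when
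$r\ge2N\max\{1,\rho^*(b)\}$. (If $\rho^*(b)=\rho_{\max}$, then
$V_r(v)=\T$.) When $\rho^*(b)=0$, it also applies with $r=N/2$, and by
safety it applies with $r=s+M-t$ for $t<s$. In the last case the first terms
in \eqref{eq:tail} add up to at most $2H\sum_{k>M}e^{-\gamma k}$.

Let $\delta>0$ be a small number, depending only on $d$ and $\gamma$, which
will be fixed at the end of the proof. Choosing $M$ large, then $N$ large
and then $\eps$ small, we obtain
\begin{equation}\label{eq:excess}
\operatorname{Prob}(b\text{ is not quiet},\ R(b)=R\mid\omega,\omega')
\le\delta e^{-\gamma R}\qquad\text{for }R>\rho^*(b).
\end{equation}
Given the pair, these events are independent for different blocks.

{\bf Step 3: several blocks.} Fix blocks $b_1,\dots,b_k$ and integers
$R_i\ge1$ such that the balls $B(b_i,2R_i)$ are disjoint. We show that
\begin{equation}\label{eq:several}
\operatorname{Prob}(b_i\text{ is not quiet and }R(b_i)=R_i\text{ for all }i)
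\le\prod_i3(\delta e^{-\gamma R_i})^{1/3}.
\end{equation}
By Lemma~\ref{lem:gates}(b), the pairs of words without a common gate have
$p\times p$-measure at most $e^{-2cN}$ for some $c>0$. Call $w$ \emph{poor}
if the words having no common gate with $w$ have $p$-measure greater than
$e^{-cN}$. The poor words have $p$-measure at most $e^{-cN}$. On the event
in \eqref{eq:several}, each $i$ satisfies one of the following:
\begin{itemize}
\item[(i)] $\rho(b_i)=R_i$ for $\omega$; or $R_i=1$ and $\omega|_{b_i}$ is
poor.
\item[(ii)] $\rho(b_i)=R_i$ for $\omega'$; or $R_i=1$, $\omega|_{b_i}$ is
not poor, and the two words have no common gate.
\item[(iii)] $R(b_i)=R_i>\rho^*(b_i)$.
\end{itemize}
Assign one of these types to each index. For each type, the probability that
all indices of that type satisfy their condition is at most the product of
$\delta e^{-\gamma R_i}$ over those indices. For (i) this follows from
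Lemma~\ref{lem:thin} and Proposition~\ref{prop:key}, when $N$ is large. For
(ii) it follows in the same way after conditioning on $\omega$. For (iii) it
follows from \eqref{eq:excess}. Bound the probability of the intersection by
the geometric mean of the three bounds, and sum over the $3^k$ assignments.
This gives \eqref{eq:several}.

{\bf Step 4: connections.} Place a cut in each block: just before the first
common gate if the block is quiet, and at its middle otherwise. No edge
coming from a site of a quiet block crosses a cut. Indeed, since
$r_v\le N/2$, the site $v$ would have to lie in the block of the cut, before
the gate $s$. The edge would then end before time $s+M$, while both arrays
read $u$ on $[s,s+M)$. So a path of such edges stays within two adjacent
blocks.

Suppose that two connected sites lie in blocks $b,b'$ at distance $L\ge2$.
By the previous paragraph, $b$ and $b'$ are joined by a chain of
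intersecting balls $B(\cdot,3R(\cdot))$ centred at blocks which are not
quiet. Vitali's lemma gives a disjoint subfamily whose triples cover the
chain. We thus obtain $b_1,\dots,b_k$ as in Step 3 such that consecutive
balls $B(b_i,9R_i)$ meet, the first contains $b$, and the last contains
$b'$. In particular $\sum R_i\ge L/18$. Given the $R_i$, there are at most
$\prod C_dR_i^{2d+2}$ choices of centres, where $C_d$ depends only on $d$.
By \eqref{eq:several}, the probability of a connection is at most
\[
e^{-\gamma L/108}\sum_{k\ge1}
\Big(3C_d\,\delta^{1/3}\sum_{R\ge1}R^{2d+2}e^{-\gamma R/6}\Big)^k .
\]
We fix $\delta$ so that the expression in brackets is at most $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Entropy is upper semicontinuous on the subshift $\Sigma$, so equilibrium
states exist. Apply Proposition~\ref{prop:cov} with $2H$ in place of $H$.
Take $\eps_0\le\eps/2$ so small that strength $\eps_0$ implies
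\eqref{eq:kernel}. Let $\psi$ be the indicator function of a cylinder. The
proposition applies to $\phi_s:=\phi+s\psi$ for all $s$ in a neighbourhood
of $0$, depending on $\psi$. Put
$P_{n,\kappa}(s):=|\T|^{-1}\log\mathcal Z(\phi_s)$. On this neighbourhood,
\begin{equation}\label{eq:second}
0\le P_{n,\kappa}''(s)=
|\T|^{-1}\operatorname{Var}\Big(\sum_v\psi\circ\sigma^v\Big)\le C_\psi
\end{equation}
uniformly in $n$ and $\kappa$.

We next compare $P_{n,\kappa}(s)$ with the pressure $P(\phi_s)$ on $\Sigma$.
Let $g(\omega):=\dist(X_0(\omega),I_{\omega_0})$. The penalty
$\kappa^{-1}1_{\{g>\kappa\}}$ lies between the continuous functions
\[
U_\kappa^-:=\kappa^{-1}\min\{1,(g/\kappa-1)_+\},\qquad
U_\kappa^+:=\kappa^{-1}\min\{1,g/\kappa\},
\]
which vanish on $\Sigma$. For a continuous potential on the full shift, the
normalised logarithm of the periodic partition sum converges to the
variational pressure $P_{\rm full}$, by the variational principle
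\cite{Mis}. Hence
\begin{equation}\label{eq:sandwich}
P(\phi_s)\le\liminf_nP_{n,\kappa}(s)\le\limsup_nP_{n,\kappa}(s)
\le P_{\rm full}(\phi_s-U_\kappa^-).
\end{equation}
The integral of $U_\kappa^-$ against an equilibrium state of
$\phi_s-U_\kappa^-$ is bounded independently of $\kappa$. So as
$\kappa\to0$, all limits of these states are carried by $\Sigma$. By upper
semicontinuity of entropy, the right side of \eqref{eq:sandwich} tends to
$P(\phi_s)$.

It follows from \eqref{eq:second} that
$P(\phi_s)+P(\phi_{-s})-2P(\phi)\le C_\psi s^2$. Thus the convex function
$s\mapsto P(\phi_s)$ is differentiable at $0$. Every equilibrium state $\mu$
of $\phi$ satisfies $P(\phi_s)\ge P(\phi)+s\int\psi\,d\mu$, so
$\int\psi\,d\mu$ equals this derivative. As the cylinder was arbitrary,
$\mu$ is unique.

By a diagonal argument, choose $\kappa_j\to0$ and $n_j\to\infty$ such that
$P_{n_j,\kappa_j}(s)\to P(\phi_s)$ for all cylinders and all rational $s$.
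By convexity the derivatives at $0$ converge too. Since $\PP$ is translation
invariant, this says that the corresponding measures $\PP$ converge weakly
to $\mu$. So $\mu$ inherits the covariance bound of
Proposition~\ref{prop:cov}. Approximating H\"older functions by functions of
the symbols within one third of the distance between the two observations
gives exponential decay for them as well. Finally, \eqref{eq:holder} gives
$\mu\{\dist(X_0,\C)<\delta/2\}\le\delta^c$ for small $\delta$, so
$\mu\{X_0\in\C\}=0$.
\end{proof}

To return to $\Omega$, note that the itinerary map $\Omega\to\Sigma$ is
Borel, injective and equivariant. Its left inverse
$\omega\mapsto X_{\cdot,0}(\omega)$ is H\"older by Lemma~\ref{lem:local}.
Its image contains every $\omega\in\Sigma$ for which no $X_v$ lies in $\C$.
So every invariant measure on $\Omega$ lifts to $\Sigma$ with the same
entropy, and the equilibrium state in Theorem~\ref{thm:gen} is such a lift.

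We also need the following classical facts about a covering piecewise
expanding map $f$, see \cite{Hof,HK,Led,LSV}. It has a unique measure of
maximal entropy and a unique absolutely continuous invariant probability,
and both are exact. Every $f$-invariant probability $\nu$ satisfies
$h(\nu)\le\int\log|Df|\,d\nu$, with equality precisely for the absolutely
continuous one. In particular both measures have entropy at least
$\log\lambda$, and so have no atoms.

\begin{proof}[Proof of Theorem~\ref{thm:mme}]
The map $\xi$ identifies the invariant measures on $\Sigma_0$ which do not
charge $\{\xi\in\C\}$ with the $f$-invariant measures which do not charge
$\C$. By \eqref{eq:sing}, all other ergodic measures on $\Sigma_0$ have
entropy less than $\log\lambda$. So (U) holds for $\phi_0=0$. Apply
Theorem~\ref{thm:gen} with $\phi=0$ and project to $\Omega$.
\end{proof}

\section{The Entropy Formula and Lebesgue Measure}\label{sec:srb}

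\begin{proof}[Proof of Theorem~\ref{thm:srb}]
Put $\phi_0(\zeta):=-\log|Df_{\zeta_0}(\xi(\zeta))|$ and
\[
\phi(\omega):=-\log|Df_{\omega_0}(X_0)|
-\big(\log D\Phi(\Phi^{-1}(X_{\cdot,1}))\big)_{00}.
\]
On itineraries, $\phi$ equals $-\J$. Ergodic measures on $\Sigma_0$ which
charge $\{\xi\in\C\}$ have free energy at most $\hs-\log\lambda<0$, so (U)
holds by the facts just quoted. By Lemma~\ref{lem:local} and the power
series of the logarithm, $\phi$ is H\"older with constants independent of
the coupling, and $|\phi-\phi_0|\le C\eps$. Thus Theorem~\ref{thm:gen}
gives a unique equilibrium state $\mu$. It remains to prove that
$P(\phi)=0$ and that the averages of $T^t_*\Leb$ converge to $\mu$.

Let $\omega$ be $n$-periodic in space, let $k\le nN$, and let
$x\in Y^{(\Z/n\Z)^d}$. Then
\begin{equation}\label{eq:jac}
\log|\det D(\Psi_0\circ\dots\circ\Psi_{k-1})(x)|=
\sum_{i\in(\Z/n\Z)^d}\ \sum_{t<k}\phi(\sigma^{(i,t)}\omega)+O(n^d).
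\end{equation}
Indeed, write $\log\det D\Phi$ as the trace of $\log D\Phi$. The terms of
the series which wind around the lattice are exponentially small in $n$.
Each diagonal entry is Lipschitz in the supremum norm, and the maps $\Psi_t$
contract that norm.

{\bf The upper bound.} Let $\kappa$ be small, let $n$ be large, and put
$\eta:=2(4\kappa)^c$ with $c$ from \eqref{eq:holder}. Let $G$ be the set of
$\omega\in\A^\T$ having at most $\eta|\T|$ sites with
$\dist(X_v,\C)\le3\kappa$. By Markov's inequality, $\PP(G)\ge1/2$. For
$\omega\in G$, let $O_\omega$ be the image under
$\Psi_0\circ\dots\circ\Psi_{nN-1}$ of the cube of radius $\kappa$ about
$X_{\cdot,nN}$. By \eqref{eq:jac}, its volume is at least
\[
\exp\Big(\sum_{v\in\T}\phi(\sigma^v\omega)-Cn^d|\log\kappa|\Big).
\]

Fix $z\in Y^{(\Z/n\Z)^d}$, and let $(z_v)$ be its forward orbit along the
branches given by $\omega$. The point $z_{i,t}$ depends only on the rows of
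$\omega$ before time $t$. If $z\in O_\omega$, then $|z_v-X_v|\le\kappa$ for
all $v\in\T$. So at most $\eta|\T|$ sites have $\dist(z_v,\C)\le2\kappa$. At
every other site, $v$ is violated unless $\omega_v$ is the unique symbol
with $z_v\in I_{\omega_v}$. Summing over the symbols in order of time, we
get
\[
\sum_{\omega\in G:\,z\in O_\omega}e^{-\#\{\text{violated sites}\}/\kappa}
\le q^{\eta|\T|}(1+qe^{-1/\kappa})^{|\T|}.
\]
Integration over $z$ gives
$\limsup_n|\T|^{-1}\log\mathcal Z\le\eta\log q+qe^{-1/\kappa}$. Letting
$\kappa\to0$ in \eqref{eq:sandwich}, we obtain $P(\phi)\le0$.

{\bf The lower bound.} Given $k$, take $n=k^2$. Consider the law of the
itinerary of a Lebesgue random $n$-periodic point of $\Omega$, and let
$\nu_k$ be the average of its first $k$ time shifts. The points with given
first $k$ rows lie in the image of $I^{(\Z/n\Z)^d}$ under
$\Psi_0\circ\dots\circ\Psi_{k-1}$. By \eqref{eq:jac}, the Shannon entropy of
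these rows is therefore at least $-kn^d\int\phi\,d\nu_k-Cn^d$. The
subadditivity argument of \cite{Mis} shows that every limit $\nu$ of the
measures $\nu_k$ is an invariant measure on $\Sigma$ with
$h(\nu)+\int\phi\,d\nu\ge0$. Hence $P(\phi)=0$ and $\nu_k\to\mu$.

Since the coupling has finite range, the projection of $\nu_k$ to $\Omega$
agrees with $\frac1k\sum_{t<k}T^t_*\Leb$ on any given finite set of
coordinates once $k$ is large. This completes the proof.
\end{proof}

\section{On the Assumptions of the Main Theorems}\label{sec:hyp}

{\bf Mixing of the local map:} The uniqueness and the $K$-property in (U)
are needed even for zero coupling. Two equilibrium states on $\Sigma_0$ give
two product equilibrium states on the lattice. If $\mu_0$ has a nontrivial
factor of zero entropy, let all columns share this factor and be
conditionally independent over it. The result is an equilibrium state
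different from the product measure. This happens for the tent map of slope
$\sqrt2$, so the range of slopes in Theorem~\ref{thm:mme} is sharp.

{\bf Size of the coupling:} Expansion alone does not exclude phase
transitions. Bardet and Keller \cite{BaK} construct one for a piecewise
expanding lattice with linear nearest neighbour coupling. Our $\eps_0$ is
not explicit, because the rates in (R1) come from a compactness argument.

{\bf Singular orbits:} Condition \eqref{eq:sing} is used only to verify (U).
It ensures that the extra itineraries created by periodic singular points
have less free energy than $\mu_0$. We do not know whether it can be dropped
from Theorem~\ref{thm:mme}.

{\bf Critical points:} Uniform expansion is used throughout, beginning with
Lemma~\ref{lem:local}. Our results do not cover coupled logistic maps.

\section*{Appendix}

Here we prove Lemma~\ref{lem:thin}. If $X_v$ is very close to a point $z$,
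then at later times the orbit is close to the images of the hyperplane
$\{x_i=z\}$. Over long times the normals of these images can move from the
column $i$ to other columns, so the loss of entropy need not occur in the
column of $v$. We follow a locally largest component of the normal. We then
show that, in many layers, part of the word in that column can be predicted
from the earlier layers.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $\beta>0$ be small. The constants $C$ in front of $\beta$ and
$\sqrt\beta$ below do not depend on $\beta$. Put $L:=\lfloor a_0\rho\rfloor$,
where $a_0>0$ is so small that
\[
7L\le2\rho,\qquad L\le\sqrt\beta\,n/2,\qquad\Lambda^{2L}\le\theta^{-\rho/16}
\]
for all $\rho\le\rho_{\max}$. Let $\rho_0:=\max\{16,1/a_0\}$,
$\Theta:=\Lambda^{3N}$ and
$\chi:=\int\log|Df_{\zeta_0}(\xi(\zeta))|\,d\mu_0$. Finally put
\[
k_1:=\Big\lfloor\frac{N|\log\theta|}{4\chi}\Big\rfloor,\qquad
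k_2:=\Big\lfloor\frac{N|\log\theta|}{10\log\Lambda}\Big\rfloor .
\]
Then $k_1+k_2\le N$ and $2\theta^{N/8}\le\Lambda^{-k_2}$.

{\bf Step 1: small radii.} Suppose that $\rho<\rho_0$, and let $\Gamma$
consist of $b$ and the next block in its column. The word in $b$ is
inadmissible or has no gate with $p$-probability at most $e^{-cN}$. If $b$
is bad for the remaining reason, then $|\xi_v-z|\le2\theta^{N/8}$ for some
$v\in b$ and $z\in\C_\kappa$. By \eqref{eq:near}, $z\in Y(w'w'')$, where
$w'w''$ is the word of length $k_2$ starting at $v$, split at the end of
$b$. Then $z\in Y(w')$ and $f_{w'}(z)\in Y(w'')$. One of the two parts has
length at least $k_2/2$, so \eqref{eq:predict} applies. Summing over $v$ and
$z$ proves the lemma for $\rho<\rho_0$.

From now on $\rho\ge\rho_0$ and $b=(i,0)$. Let $\omega$ have
$\rho(b)\ge\rho$. Choose $v=(i,t_0)\in b$ and $z\in\C_\kappa$ with
$|X_v-z|\le\theta^{N\rho/8}$.

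{\bf Step 2: following the normal.} Put
$a_{k,t}:=1/|Df_{\omega_{k,t}}(X_{k,t})|$ and
$D_t:=D\Psi_t(X_{\cdot,t+1})$, a matrix indexed by $(\Z/n\Z)^d$. Its $k$-th
row is $\pm a_{k,t}$ times the $k$-th row of $D\Phi^{-1}$. Define row
vectors by $y_{t_0}(k):=\delta_{ik}$ and $y_{t+1}:=y_tD_t$. Their $\ell^1$
norms are at most $1$. Let $j_{t_0}:=i$, and let $j_{t+1}$ be a column $k$
maximising $|y_{t+1}(k)|\Theta^{-|k-j_t|}$. With $G_t:=|y_t(j_t)|$ we have
\begin{equation}\label{eq:greedy}
|y_t(k)|\le G_t\Theta^{|k-j_t|},\qquad
G_{t+1}\ge e^{-\beta}a_{j_t,t}\,\Theta^{|j_{t+1}-j_t|}G_t .
\end{equation}
The first inequality comes from the triangle inequality. Together with
\eqref{eq:kernel} it gives $|y_{t+1}(j_t)|\ge e^{-\beta}a_{j_t,t}G_t$ for
small $\eps$, and the second one follows.

A \emph{path} is a sequence of columns $(k_s)_{t\le s\le t'}$. Its
\emph{displacement} is $J:=\sum|k_{s+1}-k_s|$ and its \emph{multiplier} is
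$\prod_{t\le s<t'}a_{k_s,s}$. Since $e^{-\beta}a_{k,t}\ge\Lambda^{-2}$ and
$G_t\le1$, it follows from \eqref{eq:greedy} that
\begin{equation}\label{eq:lower}
G_t\ge\Lambda^{-2LN}\qquad\text{for }t_0\le t\le LN,
\end{equation}
and that $(j_t)_{t_0\le t\le LN}$ has displacement at most $L$. Hence $b$
and the blocks $b_\ell:=(j_{\ell N},\ell)$, $1\le\ell\le L$, lie in a
connected set $\Gamma_0$ of at most $2L+1$ blocks.

{\bf Step 3: regular blocks.} A word of length $N$, and a block carrying it,
is \emph{typical} if it is admissible and
\[
\Big|\sum_{s\le r<t}\log|Df_{\zeta_r}(\xi(\sigma^r\zeta))|-\chi(t-s)\Big|
\le\beta N
\]
for all continuations $\zeta$ and all $0\le s\le t\le N$. By (R1), applied
to subwords of length at least $\beta N/\log\Lambda$, the atypical words
have $p$-measure at most $e^{-cN}$. A block is \emph{regular} if, in every
connected set of at most $2L+1$ blocks containing it, the proportion of
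atypical blocks is at most $\beta$. Regular blocks are typical.

Suppose that at least $L/2$ of the blocks $b_\ell$ are not regular, and
choose a connected set $A_\ell\ni b_\ell$ showing this for each of them. Go
through these sets in order of decreasing size, keeping each one which is
disjoint from those already kept. A kept set $A$ accounts for at most $4|A|$
indices $\ell$, so the total size kept reaches $L/8$. Stop as soon as it
does, and add the kept sets to $\Gamma_0$. We get a connected set
$\Gamma\ni b$ of at most $5L+2$ blocks, of which at least $\beta L/8$ are
atypical. For a fixed $\Gamma$, this has $\QQ$-probability at most
$2^{5L+2}e^{-cN\beta L/8}$, and there are at most $C^L$ sets $\Gamma$. So
this case gives a thin event.

We may therefore assume that at least $L/2$ of the $b_\ell$ are regular. Let
$b_\ell$ be regular and put $\tau:=\ell N$. For every path from a time
$t\in[0,\tau]$ to the site $(j_\tau,\tau)$,
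\begin{equation}\label{eq:path}
|\log(\text{multiplier})+\chi(\tau-t)|\le C\beta(\tau-t+N)+2NJ\log\Lambda .
\end{equation}
To see this, let $r\le L$ be the number of layers meeting $[t,\tau)$. The
blocks visited lie in a connected set containing $b_\ell$, of size at most
$r+1+J$. So the path moves, or meets an atypical block, in at most
$\beta(r+1)+2J$ layers. This follows from regularity if $J\le L$, and is
trivial otherwise. Each such layer contributes at most $N\log\Lambda$ to the
left side of \eqref{eq:path}. By Lemma~\ref{lem:local}, each other layer
contributes at most $2\beta N$.

Take $\eps$ so small that $\sum_kK(j,k)\Theta^{2|j-k|}\le e^\beta$. Let
$b_{\ell_*}$ be the last regular block among the $b_\ell$, and put
$\tau_*:=\ell_*N$. Expanding $y_{\tau_*}(j_{\tau_*})$ as a sum over paths
and using \eqref{eq:path}, we get
$G_{\tau_*}\le e^{-\chi(\tau_*-t_0)+C\beta LN}$. On the other hand, let
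$J_*$ be the displacement of $(j_t)_{t_0\le t\le\tau_*}$. Then
\eqref{eq:greedy} and \eqref{eq:path} give
$G_{\tau_*}\ge e^{-\chi(\tau_*-t_0)-C\beta LN}\Lambda^{NJ_*}$. Hence
$J_*\le C\beta L$.

By the Hardy--Littlewood maximal inequality, all but $C\sqrt\beta L$ indices
$\ell$ have the following property: for every integer $r\ge1$, the part of
$(j_t)_{t_0\le t\le\tau_*}$ with $|t-\ell N|\le rN$ has displacement at most
$\sqrt\beta\,r$. Let $\U$ be the set of regular blocks $b_\ell$ with this
property. For small $\beta$ we have $|\U|\ge L/4$.

{\bf Step 4: prediction.}

\begin{claim*}
Let $\tilde\omega$ differ from $\omega$ only on $\U$, and let
$|X_v(\tilde\omega)-z|\le2\theta^{N\rho/8}$. Let $b_\ell=(j,\ell)\in\U$ and
$\tau=\ell N$. Suppose that the arrays agree on the earlier blocks of $\U$
and on the first $k_1$ sites of $b_\ell$. Then
\[
\delta':=|\xi_{j,\tau+k_1}(\omega)-\xi_{j,\tau+k_1}(\tilde\omega)|\le\theta^{N/8}.
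\]
\end{claim*}

Put $\Delta_t:=X_{\cdot,t}(\tilde\omega)-X_{\cdot,t}(\omega)$ and
$U:=\theta^{N/4}e^{2\beta N}$. The block $b_\ell$ is typical, and the maps
$f_w^{-1}$ have bounded distortion on $Y$. Therefore
\begin{equation}\label{eq:own}
\theta^{N/4}e^{-2\beta N}\delta'-C\eps\le|\Delta_\tau(j)|\le U .
\end{equation}
A block of $\U$ lying $r\ge1$ layers after $b_\ell$ is in a column $j'$ with
$|j'-j|\le\sqrt\beta\,r$. This also holds for the periodic copies of $\U$ in
later time periods, because $L\le\sqrt\beta(n-L)$. In
Lemma~\ref{lem:local}, such a block contributes at most
$|Y|\theta^{Nr}\Theta^{2\sqrt\beta r}\Theta^{-2|k-j|}$ to the bound for
$|\Delta_\tau(k)|$. The block $b_\ell$ itself contributes at most
$|Y|\eps^{|k-j|/2}$. So for small $\beta$ and $\eps$,
\begin{equation}\label{eq:others}
|\Delta_\tau(k)|\le\theta^{N/2}\Theta^{-2|k-j|}\qquad\text{for }k\ne j .
\end{equation}

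Write $\mathcal E_t$ for any factor of the form
$\exp(C\sqrt\beta(\tau-t+N))$. For $t_0\le t<\tau$ the two arrays have the
same row. Hence $\|\Delta_t\|_\infty\le|Y|\theta^{\tau-t}$ and
\[
|\Delta_t(k)|\le a_{k,t}(1+C\|\Delta_{t+1}\|_\infty)
\sum_{k'}K(k,k')|\Delta_{t+1}(k')| .
\]
Iterate this inequality up to time $\tau$; the product of the factors
$1+C\|\Delta\|_\infty$ is bounded. We obtain a sum over paths from $(k,t)$
to sites $(k',\tau)$, where $|\Delta_\tau(k')|\le U\Theta^{-2|k'-j|}$.
Replacing the last point of a path by $j$ keeps its multiplier and adds at
most $|k'-j|$ to its displacement. By \eqref{eq:path}, the multiplier is
thus at most $e^{-\chi(\tau-t)}\mathcal E_t\Theta^{J+|k'-j|}$. Since
$|k'-j|\ge|k-j|-J$, summing over paths gives
\begin{equation}\label{eq:back}
|\Delta_t(k)|\le Ue^{-\chi(\tau-t)}\mathcal E_t\,\Theta^{-|k-j|}.
\end{equation}
The path $(j_s)_{t\le s\le\tau}$ has displacement at most
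$\sqrt\beta((\tau-t)/N+1)$. So \eqref{eq:greedy} and \eqref{eq:path} give
\begin{equation}\label{eq:normal}
|y_t(k)|\le G_\tau e^{\chi(\tau-t)}\mathcal E_t\,\Theta^{|k-j|}.
\end{equation}

By Taylor's formula, $\Delta_t=D_t\Delta_{t+1}+\mathcal R_t$. By
\eqref{eq:kernel} and \eqref{eq:back}, the remainder satisfies
\[
|\mathcal R_t(k)|\le C\Big(\sum_{k'}\eps^{|k-k'|}|\Delta_{t+1}(k')|\Big)^2
\le U^2e^{-2\chi(\tau-t)}\mathcal E_t\,\Theta^{-2|k-j|}.
\]
Multiply by $y_t$ and sum over $t$ to get
\[
\Delta_{t_0}(i)=y_\tau(j)\Delta_\tau(j)+\sum_{k\ne j}y_\tau(k)\Delta_\tau(k)
+\sum_{t_0\le t<\tau}y_t\mathcal R_t .
\]
In absolute value, the left side is at most
$3\theta^{N\rho/8}\le3\theta^NG_\tau$, by \eqref{eq:lower}. The sum over
$k\ne j$ is at most $\theta^{N/2}G_\tau$, by \eqref{eq:greedy} and
\eqref{eq:others}. By \eqref{eq:normal}, the last sum is at most
$U^2e^{C\sqrt\beta N}G_\tau$ once $C\sqrt\beta<\chi/2$. Dividing by
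$G_\tau=|y_\tau(j)|$, we find that
$|\Delta_\tau(j)|\le\theta^{N/2}e^{C\sqrt\beta N}$. Now \eqref{eq:own} gives
$\delta'\le\theta^{N/4}e^{C\sqrt\beta N}$. This proves the claim for small
$\beta$.

{\bf Step 5: the cover.} Call $\omega$ a \emph{witness} for the data
$\alpha=(v,z,\Gamma_0,\U)$ obtained from it above, and put
$\Gamma_\alpha:=\Gamma_0$. Let $E_\alpha$ be the set of arrays which agree
on $B(b,2\rho)$ with some witness for $\alpha$. There are at most $NC^L$
values of $\alpha$.

Fix the symbols outside $\U$, and reveal the blocks of $\U$ in order of
time. Suppose that the blocks before $b_\ell=(j,\ell)$, and the first $k_1$
symbols of $b_\ell$, have been revealed, and that some completion lies in
$E_\alpha$. Fix one such completion and a witness $\omega$ for it, and put
$z':=\xi_{j,\ell N+k_1}(\omega)$. For any completion in $E_\alpha$, take a
witness and replace its symbols outside $B(b,2\rho)$ by those of $\omega$.
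This moves $X_v$ by at most $|Y|\theta^{2N\rho}$, so the resulting array
satisfies the hypotheses of the claim. By \eqref{eq:near}, its word $w$ in
$b_\ell$ has $z'\in Y(w_{[k_1,k_1+k_2)})$.

The point $z'$ depends only on symbols already fixed or revealed. So by
\eqref{eq:predict}, given the earlier blocks, each block of $\U$ meets this
requirement with probability at most $e^{-cN}$. Therefore
$\QQ(E_\alpha\mid\text{symbols outside }\U)\le e^{-cNL/4}$. Since
$\U\subset\Gamma_\alpha$, the same bound holds for $\pi_\alpha$. Summing
over $\alpha$ and using $L\ge a_0\rho/2$ completes the proof.
\end{proof}

\begin{thebibliography}{BGK}

\bibitem[Al]{Al} J.F.\ Alves, \emph{SRB measures for non-hyperbolic systems
with multidimensional expansion}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 33}
(2000), 1--32.

\bibitem[BGK]{BGK} J.-B.\ Bardet, S.\ Gou\"ezel, G.\ Keller, \emph{Limit
theorems for coupled interval maps}, Stoch.\ Dyn.\ {\bf 7} (2007), 17--36.

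\bibitem[BaK]{BaK} J.-B.\ Bardet, G.\ Keller, \emph{Phase transitions in a
piecewise expanding coupled map lattice with linear nearest neighbour
coupling}, Nonlinearity {\bf 19} (2006), 2193--2210.

\bibitem[Be]{Berg} K.R.\ Berg, \emph{Convolution of invariant measures,
maximal entropy}, Math.\ Systems Theory {\bf 3} (1969), 146--150.

\bibitem[vdB]{vdB} J.\ van den Berg, \emph{A uniqueness condition for Gibbs
measures, with application to the $2$-dimensional Ising antiferromagnet},
Comm.\ Math.\ Phys.\ {\bf 152} (1993), 161--166.

\bibitem[BK]{BK} J.\ Bricmont, A.\ Kupiainen, \emph{High temperature
expansions and dynamical systems}, Comm.\ Math.\ Phys.\ {\bf 178} (1996),
703--732.

\bibitem[BT]{BT} H.\ Bruin, M.\ Todd, \emph{Equilibrium states for interval
maps: the potential $-t\log|Df|$}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\
{\bf 42} (2009), 559--600.

\bibitem[BuS]{BuS} L.A.\ Bunimovich, Ya.G.\ Sinai, \emph{Spacetime chaos in
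coupled map lattices}, Nonlinearity {\bf 1} (1988), 491--516.

\bibitem[BS]{BS} J.\ Buzzi, O.\ Sarig, \emph{Uniqueness of equilibrium
measures for countable Markov shifts and multidimensional piecewise
expanding maps}, Ergodic Theory Dynam.\ Systems {\bf 23} (2003), 1383--1400.

\bibitem[CF]{CF} R.\ Coutinho, B.\ Fernandez, \emph{Extensive bounds on the
topological entropy of repellers in piecewise expanding coupled map
lattices}, Ergodic Theory Dynam.\ Systems {\bf 33} (2013), 870--895.

\bibitem[H]{Hof} F.\ Hofbauer, \emph{On intrinsic ergodicity of piecewise
monotonic transformations with positive entropy I, II}, Israel J.\ Math.\
{\bf 34} (1979), 213--237, and {\bf 38} (1981), 107--115.

\bibitem[HK]{HK} F.\ Hofbauer, G.\ Keller, \emph{Ergodic properties of
invariant measures for piecewise monotonic transformations}, Math.\ Z.\
{\bf 180} (1982), 119--140.

\bibitem[J]{J} M.\ Jiang, \emph{Sinai--Ruelle--Bowen measures for lattice
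dynamical systems}, J.\ Statist.\ Phys.\ {\bf 111} (2003), 863--902.

\bibitem[JP]{JP} M.\ Jiang, Ya.B.\ Pesin, \emph{Equilibrium measures for
coupled map lattices: existence, uniqueness and finite-dimensional
approximations}, Comm.\ Math.\ Phys.\ {\bf 193} (1998), 675--711.

\bibitem[Ke]{Kel} G.\ Keller, \emph{Lifting measures to Markov extensions},
Monatsh.\ Math.\ {\bf 108} (1989), 183--200.

\bibitem[KK]{KK} G.\ Keller, M.\ K\"unzle, \emph{Transfer operators for
coupled map lattices}, Ergodic Theory Dynam.\ Systems {\bf 12} (1992),
297--318.

\bibitem[KL]{KL} G.\ Keller, C.\ Liverani, \emph{Uniqueness of the SRB
measure for piecewise expanding weakly coupled map lattices in any
dimension}, Comm.\ Math.\ Phys.\ {\bf 262} (2006), 33--50.

\bibitem[Ki]{Kif} Yu.\ Kifer, \emph{Large deviations in dynamical systems
and stochastic processes}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 321} (1990),
505--524.

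\bibitem[L]{Led} F.\ Ledrappier, \emph{Some properties of absolutely
continuous invariant measures on an interval}, Ergodic Theory Dynam.\
Systems {\bf 1} (1981), 77--93.

\bibitem[LSV]{LSV} C.\ Liverani, B.\ Saussol, S.\ Vaienti, \emph{Conformal
measure and decay of correlation for covering weighted systems}, Ergodic
Theory Dynam.\ Systems {\bf 18} (1998), 1399--1420.

\bibitem[M]{Mis} M.\ Misiurewicz, \emph{A short proof of the variational
principle for a $\Z_+^N$ action on a compact space}, Ast\'erisque {\bf 40}
(1976), 147--157.

\bibitem[S]{Sh} S.\ Sheffield, \emph{Random surfaces}, Ast\'erisque
{\bf 304} (2005).

\end{thebibliography}

\end{document}
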